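\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Res}{Res}
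\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Finite-dimensional representations, truncations and inflations]{Finite-dimensional representations, truncations and inflations for shifted quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the shifted quantum loop algebra of an arbitrary quiver, or of a symmetrizable Cartan matrix in which $C_{ij}$ and $C_{ji}$ are never both $\leq -2$. This covers quantum toroidal algebras of all types. Under a mild condition on the parameters, we classify its finite-dimensional simple modules.

We read the poles of a rational $\ell$-weight $\Psi$ as generators, and its zeros as relations, of a graded module over the preprojective algebra. Then $L(\Psi)$ is finite-dimensional if and only if $\Psi$ satisfies the usual Drinfeld condition and the generic module with this presentation is finite-dimensional. The second condition alone is equivalent to the truncation relations, and also to the existence of an inflation in the sense of Pinet.

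\medskip\noindent
\textbf{Keywords:} Shifted quantum loop algebras, quantum toroidal algebras, preprojective algebras, truncations, inflations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Kac--Moody algebra of infinite type has essentially no finite-dimensional representations, and neither does its quantum loop algebra. The shifted algebras of Finkelberg--Tsymbaliuk \cite{FT} behave differently. For instance, the $2$-dimensional modules of \cite[Example 6.6]{H2} make sense for Cartan matrices of infinite type. These modules are the first examples of the \emph{inflations} of Pinet \cite{P}, which extend a module over a subdiagram $J$ to the whole diagram by letting $x_i^{\pm}(z)$ act by zero for $i\notin J$.

The simple modules $L(\Psi)$ of the category $\mathcal O$ are labelled by tuples of rational functions
\begin{equation}\label{eq:Psi}
\Psi_i(z)=\Psi_i(0)\prod_{a\in\C^\times}(1-az)^{r(i,a)-w(i,a)},\qquad \min(r,w)=0.
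\end{equation}
Call $\Psi$ \emph{dominant} if each $\Psi_i$ has the form $S(z)P(q_i^{-2}z)/P(z)$ for polynomials $S,P$ with non-zero constant terms. In finite type, $L(\Psi)$ is finite-dimensional exactly when $\Psi$ is dominant, by Chari--Pressley \cite{CP} and Hernandez \cite[Theorem 6.4]{H2}. Still in finite type, every $L(\Psi)$ descends to a truncation \cite{HZ}, and Pinet conjectured that every $L(\Psi)$ admits inflations. All three statements fail in infinite type.

\begin{question}
Which modules $L(\Psi)$ are finite-dimensional? Which are truncated, and which admit inflations?
\end{question}

One invariant answers the three questions. We describe it here for a quiver with preprojective algebra $\Pi$, and in general in Definition \ref{def:n}. We grade $\Pi$-modules by pairs $(i,a)$, each arrow multiplying $a$ by $q$, or by its own parameter. Call $\Psi$ \emph{$\Pi$-finite} if some graded $\Pi$-module with $w(i,a)$ generators and $r(i,a)$ relations in each degree $(i,a)$ is finite-dimensional.

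\begin{thm}[Theorem \ref{thm:fd}]\label{thm:1}
The module $L(\Psi)$ is finite-dimensional if and only if $\Psi$ is dominant and $\Pi$-finite.
\end{thm}

For quantum toroidal $\mathfrak{gl}_n$ with generic parameters, this becomes a Drinfeld condition in each of three directions. For toroidal algebras of type ADE, $\Pi$-finiteness is the existence of an equivariant surjection of vector bundles on $\mathbb P^1$ (Section \ref{sec:tor}).

\begin{thm}[Theorem \ref{thm:trunc}]\label{thm:2}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Psi$ is $\Pi$-finite;
\item[(b)] $L(\Psi)$ is truncated (Definition \ref{def:trunc});
\item[(c)] $L(\Psi)$ admits an inflation to one, or equivalently every, strictly larger connected diagram.
\end{itemize}
For a quiver, $L(\Psi)$ then has a smallest truncation, given by the graded dimension of the generic $\Pi$-module above.
\end{thm}

Thus the link between inflations and truncations suggested by Kamnitzer in \cite[Section 4.1]{P} is an equivalence. Pinet's conjecture holds for subdiagrams of finite type, and only for those (Corollary \ref{cor:Dynkin}).

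Both theorems come from Theorem \ref{thm:extremal}. It says that, among the $\ell$-weights $\Psi\prod A_{i,a}^{-v(i,a)}$ of $L(\Psi)$ with $v$ supported in a given finite set, there is a largest $v$, and that this $v$ is the dimension vector of a generic module. To prove it, we write the matrix coefficients of $L(\Psi)$ as intersection numbers of compact cycles in the zero fibre of a potential. A gradient flow separates these cycles away from the critical points. At the extremal $v$ there is a single non-degenerate critical point, and we construct a cycle of half dimension through it.

Let us describe the closest earlier work. Shifted categories $\mathcal O$ in Kac--Moody type are studied in \cite{HN}, and thin modules of shifted toroidal $\mathfrak{gl}_n$ are constructed in \cite{FM}. The simple modules of a \emph{fixed} truncation are described by monomial crystals in \cite{KTWWY} (simply-laced Yangians) and \cite{VV2} (finite type). The relation between $q$-characters and generic modules over Jacobian algebras is due to Hernandez--Leclerc \cite{HL}, and critical loci of these potentials are used by Varagnolo--Vasserot \cite{VV1} and Negu\c t \cite{N2}. Our residue formula is of the kind found in \cite{E,N1}, our push-forward formula is that of \cite{KS}, and the flow argument is a topological form of cosection localization \cite{KL}. Generic presentations go back to \cite{DF}. To our knowledge, no criterion in terms of $\Psi$ for finite-dimensionality was available beyond finite type.

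Section \ref{sec:2} introduces the algebras, their simple modules and the generic presentations. Section \ref{sec:3} contains the proofs, and Section \ref{sec:4} makes the criterion explicit in examples.

\section{Representation theory of shifted quantum loop algebras}\label{sec:2}

\subsection{Shifted quantum loop algebras}

A \emph{diagram} is a finite graph, with loops and multiple edges allowed, together with the following data. Write $I$ for the set of vertices and $\bar h$ for the reverse of an oriented edge $h$. A loop also has two orientations.
\begin{itemize}
\item Each $i\in I$ carries a positive integer $d_i$. For each $h:j\to i$, one of $d_i,d_j$ divides the other. We put $d_h=\max(d_i,d_j)$ and $c_h=d_h/d_j$.
\item There are parameters $q,t_h\in\C^\times$ with $t_ht_{\bar h}=q^{2d_h}$. We put $q_i=q^{d_i}$.
\end{itemize}
We assume throughout that there is a group homomorphism $\hgt:\C^\times\to\mathbb R$ with
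\begin{equation}\label{eq:ht}
\hgt(q)=1,\qquad \hgt(t_h)>|d_i-d_j|\quad\text{for all }h:j\to i.
\end{equation}
This holds for the standard choice $t_h=q^{d_h}$ whenever $q$ is not a root of unity. It also holds for generic $t_h$.

\begin{example}\label{ex:families}
There are two main families.
\begin{itemize}
\item[(i)] \emph{Quivers}: the graph is arbitrary and all $d_i=1$.
\item[(ii)] \emph{Kac--Moody algebras}: $C$ is a generalized Cartan matrix with symmetrizer $(d_i)$ and $\min(|C_{ij}|,|C_{ji}|)\leq1$ for $i\neq j$. One edge joins $i$ and $j$ when $C_{ij}<0$, and $t_h=q^{d_h}=q^{-d_iC_{ij}}$.
\end{itemize}
\end{example}

Put
\[
g_{ij}(x)=\Bigl(q_i^{-2}\,\frac{1-q_i^2x}{1-q_i^{-2}x}\Bigr)^{\delta_{ij}}\prod_{h:j\to i}q^{d_h}\,\frac{1-x/t_{\bar h}}{1-t_hx}.
\]
For $\mu\in\Z^I$, the algebra $U^\mu$ is generated by elements $x^\pm_{i,s}$ $(s\in\Z)$ and by the commuting coefficients of $\phi_i^+(z)=\sum_{s\geq0}\phi^+_{i,s}z^s$ and $\phi_i^-(z)=\sum_{s\leq\mu_i}\phi^-_{i,s}z^s$, with $\phi^+_{i,0}$ and $\phi^-_{i,\mu_i}$ invertible. For $f=\sum f_su^s\in\C[u^{\pm1}]$ write $x_i^\pm(f)=\sum f_sx^\pm_{i,s}$. The relations are
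\begin{equation}\label{eq:rel}
\begin{gathered}
\phi_i^\pm(z)x_j^-(f)=x_j^-(g_{ij}(uz)f)\phi_i^\pm(z),\qquad
x_j^+(f)\phi_i^\pm(z)=\phi_i^\pm(z)x_j^+(g_{ij}(uz)f),\\
(q_i-q_i^{-1})[x^+_{i,s},x^-_{j,s'}]=\delta_{ij}(\phi^+_{i,s+s'}-\phi^-_{i,s+s'}),
\end{gathered}
\end{equation}
with rational functions expanded in $z^{\pm1}$. As usual in Kac--Moody type, all modules are graded by $\Z^I$.

\begin{rem}
The usual shifted algebras also have quadratic and Serre relations. A quotient of $U^\mu$ that has some module of highest $\ell$-weight $\Psi$ also acts on the simple quotient $L(\Psi)$ of that module. The usual algebras have such modules by their triangular decomposition \cite{H1,FT}, so our results apply to them unchanged.
\end{rem}

\subsection{Simple modules and their matrix coefficients}

Fix $\Psi$ as in \eqref{eq:Psi}, with $\deg\Psi_i=\mu_i$. The Verma module is freely generated by the $x^-_{i,s}$ from a vector $v_0$. For a word $\bj=(j_1,\dots,j_N)$ and $G=\prod f_k(u_k)$, put
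\[
|\bj,G\rangle=x^-_{j_N}(f_N)\cdots x^-_{j_1}(f_1)v_0,
\]
and extend linearly to all Laurent polynomials $G$. We say that $u_k$ has colour $j_k$. The action is
\begin{equation}\label{eq:act}
\begin{aligned}
\phi_i^\pm(z)|\bj,G\rangle&=\Bigl|\bj,\;G\,\Psi_i(z)\prod_kg_{ij_k}(u_kz)\Bigr\rangle,\\
(q_i-q_i^{-1})x_i^+(f)|\bj,G\rangle&=\sum_{k:\,j_k=i}\Bigl|\bj\setminus j_k,\oint_{u_k}f(u_k)\,G\,\Psi_i(u_k^{-1})\prod_{l<k}g_{ij_l}(u_l/u_k)\Bigr\rangle.
\end{aligned}
\end{equation}
Here $\oint_u\Phi$ is the sum of the residues of $\Phi\,du/u$ in $\C^\times$. Note that $\oint_uu^s\Phi(u^{-1})$ is the difference between the coefficients of $z^s$ in the expansions of $\Phi(z)$ at $0$ and at $\infty$. In particular, the integral in \eqref{eq:act} is a Laurent polynomial in the remaining variables.

For $F=\prod f_k(u_k)$, let $\langle\bi,F|$ be the linear form that applies $x^+_{i_1}(f_1)\cdots x^+_{i_N}(f_N)$ and takes the coefficient of $v_0$. The simple module $L=L(\Psi)=\bigoplus_{\alpha\in\N^I}L_\alpha$ is the quotient of the Verma module by the common kernel of these forms.

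Every finite-dimensional simple module is some $L(\Psi)$. Indeed, it has a highest $\ell$-weight vector $v_0$, and a linear relation among the $x^-_{i,s}v_0$ shows that the eigenvalues of $\phi_i^\pm(z)$ on $v_0$ are the two expansions of one rational function.

Choose $\kappa_h\in\C^\times$ with $\kappa_{\bar h}/\kappa_h=-q^{d_h}/t_{\bar h}$, and put
\[
\zeta_{ji}(u,u')=\Bigl(\frac{u'-q_i^{-2}u}{u'-u}\Bigr)^{\delta_{ij}}\prod_{h:j\to i}\kappa_h(u'-t_hu).
\]
Then $g_{ij}(u/u')=\zeta_{ij}(u',u)/\zeta_{ji}(u,u')$.

\begin{lem}\label{lem:res}
For words $\bi,\bj$ of degree $\alpha$, up to a non-zero constant depending only on $\alpha$,
\begin{equation}\label{eq:res}
\langle\bi,F|\bj,G\rangle=\oint_{u_1}\!\cdots\oint_{u_N}\frac{F\,R_G\,\prod_k\Psi_{i_k}(u_k^{-1})}{\prod_{l<k}\zeta_{i_li_k}(u_l,u_k)},
\end{equation}
where $R_G$ is the Laurent polynomial
\[
R_G=\sum_{\sigma:\ i_{\sigma(k)}=j_k\ \forall k}G(u_{\sigma(1)},\dots,u_{\sigma(N)})\prod_{l<k}\zeta_{j_kj_l}(u_{\sigma(k)},u_{\sigma(l)}).
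\]
\end{lem}

\begin{proof}
Apply \eqref{eq:act} $N$ times. The resulting terms are indexed by the permutations $\sigma$, the $k$-th lowering operator being removed by the $\sigma(k)$-th raising operator. A pair $l<k$ contributes $g_{j_kj_l}(u_{\sigma(l)}/u_{\sigma(k)})$ if $\sigma(l)<\sigma(k)$, and $1$ otherwise. This agrees with \eqref{eq:res}. The simple poles of $R_G$ along the diagonals cancel by symmetry.
\end{proof}

Let $\Lambda_\alpha$ be the ring of Laurent polynomials that are symmetric in the variables of each colour. For $f\in\Lambda_\alpha$, the lemma gives $\langle\bi,F|\bj,fG\rangle=\langle\bi,fF|\bj,G\rangle$. Hence $\Lambda_\alpha$ acts on $L_\alpha$ by $G\mapsto fG$.

\subsection{Generic presentations}

Let $\Gamma$ be the quiver with vertex set $I\times\C^\times$ and arrows
\[
\eps:(i,a)\to(i,q_i^{-2}a),\qquad h:(j,a)\to(i,t_ha)\quad\text{for }h:j\to i.
\]
For $p=(i,a)$, put $p^\pm=(i,q_i^{\pm2}a)$ and $\hgt(p)=\hgt(a)+d_i$. The \emph{column} of $p$ is $\{i\}\times aq_i^{2\Z}$. A loop $h$ at $i$ has $0<\hgt(t_h)<2d_i$, so the only arrows inside a column are the $\eps$. In particular $\Gamma$ has no loops.

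Fix signs $\sigma_h=-\sigma_{\bar h}$. On finite-dimensional representations of $\Gamma$, consider the potential $W=\sum_h\sigma_h\tr(\eps^{c_h}\bar hh)$. Its critical equations are
\begin{equation}\label{eq:jac}
h\eps^{c_h}=\eps^{c_{\bar h}}h,\qquad \sum_{h\text{ leaving }j}\sigma_h\sum_{k+l=c_h-1}\eps^k\bar hh\eps^l=0\quad(j\in I).
\end{equation}
A \emph{$\widetilde\Pi$-module} is a representation of $\Gamma$ satisfying \eqref{eq:jac}. For a finite set $\Sigma$ of vertices, the $\widetilde\Pi$-modules supported on $\Sigma$ are the modules over the Jacobian algebra $\widetilde\Pi_\Sigma$ of the full subquiver on $\Sigma$.

Let $P$ be the free $\widetilde\Pi$-module with $w(p)$ generators at each vertex $p$. For a choice of relations $\rho\in\bigoplus_pP_p^{\,r(p)}$, let $M(\rho)=P/\langle\rho\rangle$. Let $M_\Sigma(\rho)$ be its largest quotient supported on $\Sigma$.

\begin{defn}\label{def:n}
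Put
\[
m_\Sigma(p)=\min_\rho\dim M_\Sigma(\rho)_p,\qquad n_\Psi(p)=\min_\rho\dim\bigl(M(\rho)_p/\eps M(\rho)_{p^+}\bigr).
\]
We call $\Psi$ \emph{$\Pi$-finite} if $n_\Psi$ has finite support.
\end{defn}

For a quiver, $\eps$ is central and $M(\rho)/\eps M(\rho)$ is the graded $\Pi$-module with the same generators and relations. It depends on finitely many parameters, and a very general choice attains all the minima $n_\Psi(p)$ at once. So we recover the definition given in the introduction.

Call a path $h\eps^k$ with $0\leq k<c_h$ a \emph{block}. For $h:j\to i$, it raises the height by at least
\[
\hgt(t_h)+d_i-d_j-2(c_h-1)d_j=\hgt(t_h)-|d_i-d_j|>0.
\]
The first relation in \eqref{eq:jac} rewrites any path in the \emph{normal form} $\eps^nb_s\cdots b_1$, where the $b_k$ are blocks, without changing the number of arrows $h$.

It follows that $\widetilde\Pi_\Sigma$ is finite-dimensional. Thus $M_\Sigma(\rho)$ is the cokernel of a map $\rho:P_1\to P_0$ between finite-dimensional projective $\widetilde\Pi_\Sigma$-modules, with multiplicities $r$ and $w$. By semicontinuity, a dense open set of these maps satisfies
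\begin{equation}\label{eq:general}
\underline{\dim}\,M_{\Sigma'}(\rho)=m_{\Sigma'}\ \ \text{for all }\Sigma'\subseteq\Sigma,\qquad \dim\bigl(M_\Sigma(\rho)_p/\eps M_\Sigma(\rho)_{p^+}\bigr)\leq n_\Psi(p)\ \ \text{for all }p.
\end{equation}
We call such $\rho$ \emph{general for $\Sigma$}. Summing the second condition along a column gives
\begin{equation}\label{eq:col}
m_\Sigma(i,a)\leq\sum_{k\geq0}n_\Psi(i,q_i^{2k}a).
\end{equation}

\begin{lem}\label{lem:normal}
\begin{itemize}
\item[(i)] If $p$ has maximal height in $\Sigma$ and $V$ is a $\widetilde\Pi_\Sigma$-module, then the submodule generated by $V_p$ is $\bigoplus_{n\geq0}\eps^nV_p$.
\item[(ii)] The support of $n_\Psi$ has finitely many elements below any given height.
\item[(iii)] Each vertex $p$ lies in a finite set $\Sigma(p)$, whose other elements have smaller height, such that $m_{\Sigma(p)}(p)=n_\Psi(p)$.
\end{itemize}
\end{lem}

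\begin{proof}
In (i), any block starting at $p$ ends outside $\Sigma$. For (ii), note that $P_p/\eps P_{p^+}$ is spanned by products of blocks applied to generators.

For (iii), consider the paths from a generator to $p$ that are non-zero in $P_p/\eps P_{p^+}$. Their normal forms have $n=0$. This bounds their number of arrows $h$, and hence their number of arrows $\eps$, so there are finitely many of them. Their final segments also have $n=0$, so their vertices other than $p$ are lower than $p$. Let $\Sigma(p)$ consist of $p$ and these vertices. Then $M_{\Sigma(p)}(\rho)_p=M(\rho)_p/\eps M(\rho)_{p^+}$ for all $\rho$.
\end{proof}

\section{Generic presentations and simple modules}\label{sec:3}

\subsection{Matrix coefficients as intersection numbers}

For a finitely supported dimension vector $v$ of $\Gamma$, let $X_v$ be the moduli space of representations $V$ of $\Gamma$ of dimension $v$, \emph{without relations}, with maps $\C^{w(p)}\to V_p$ whose images generate $V$. It is a smooth quasi-projective variety with tautological bundles $\cV_p$. Put $\cR=\bigoplus_p\cV_p^{\oplus r(p)}$.

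Let $\bp=(p_1,\dots,p_N)$ be a sequence of vertices with content $v$. Let $Y_\bp$ be the variety of points of $X_v$ together with a chain of quotients $V=V^N\to\dots\to V^0=0$ in which the kernel of $V^k\to V^{k-1}$ is the simple module at $p_k$. Let $x_k$ be the first Chern class of this kernel, and let $\pi_\bp:Y_\bp\to X_v$ be the projection. Write $\nu(p,p')$ for the number of arrows $p\to p'$ minus $\delta_{pp'}$.

Given $V^{k-1}$, the choice of $V^k$ is the choice of a one-dimensional quotient of the kernel of the surjection
\begin{equation}\label{eq:tower}
\C^{w(p_k)}\oplus\bigoplus_{p\to p_k}V_p^{k-1}\longrightarrow V^{k-1}_{p_k}.
\end{equation}
So $Y_\bp$ is a tower of projective bundles. It is non-empty for only finitely many $\bp$ of each length. For a power series $f$, the projective bundle formula gives
\begin{equation}\label{eq:int}
\int_{Y_\bp}f=\Res_{x_1}\cdots\Res_{x_N}\ f\,\prod_kx_k^{-w(p_k)}\prod_{l<k}(x_k-x_l)^{-\nu(p_l,p_k)},
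\end{equation}
where $|x_1|\ll\dots\ll|x_N|\ll1$. Moreover, $Y_\bp$ is cut out transversally in the bundle of complete flags in the $\cV_p$ by the condition that the arrows preserve the flag. Therefore
\begin{equation}\label{eq:push}
\pi_{\bp*}(f)=\sum_{\sigma:\ \sigma\bp=\bp}\sigma\Bigl(f\prod_{l<k}(x_l-x_k)^{\nu(p_k,p_l)}\Bigr),
\end{equation}
evaluated on the Chern roots of the $\cV_p$. Both formulas remain valid when $Y_\bp$ is empty.

If $p_k=(i_k,a_k)$, we say that $\bp$ lies over $\bi$, and we put $F_\bp=F(a_1e^{x_1},\dots,a_Ne^{x_N})$.

\begin{prop}\label{prop:inter}
There are invertible power series $\eta_\bp,\eta'_\bp$, independent of $F$ and $G$, such that
\begin{equation}\label{eq:inter}
\langle\bi,F|\bj,G\rangle=\sum_v\sum_{\bp,\bp'}\int_{Y_\bp}F_\bp\eta_\bp\cdot\pi_\bp^*\bigl(e(\cR)\,\pi_{\bp'*}(G_{\bp'}\eta'_{\bp'})\bigr).
\end{equation}
Here $e$ is the Euler class, and $\bp,\bp'$ run over the sequences of content $v$ lying over $\bi$ and $\bj$.
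\end{prop}

\begin{proof}
In \eqref{eq:res}, the poles in $u_k$ are those of $\Psi_{i_k}(u_k^{-1})$ and points $t_hu_l$ or $q_{i_k}^{-2}u_l$ with $l<k$. So $u_k$ may be integrated over finitely many small circles, whose radii grow rapidly with $k$. This writes \eqref{eq:res} as a sum over $\bp$ of local residues in the coordinates $u_k=a_ke^{x_k}$.

Up to units, $\Psi_{i_k}(u_k^{-1})$ is $x_k^{r(p_k)-w(p_k)}$ and $\zeta_{i_li_k}(u_l,u_k)$ is $(x_k-x_l)^{\nu(p_l,p_k)}$. By \eqref{eq:int}, the local residue is $\int_{Y_\bp}F_\bp\,\eta_\bp\,\pi_\bp^*e(\cR)\,(R_G)_\bp$ for a unit $\eta_\bp$. Now group the terms of $R_G$ according to $\bp'=(p_{\sigma(1)},\dots,p_{\sigma(N)})$ and apply \eqref{eq:push}.
\end{proof}

The pairing \eqref{eq:inter} depends only on finitely many jets of $G$. Hence $L_\alpha$ is finite-dimensional. It is the direct sum of generalized eigenspaces $L_v$ of $\Lambda_\alpha$, where $v$ is viewed as a coloured multiset of points of $\C^\times$. The $v$-term of \eqref{eq:inter} is the pairing with the component of $|\bj,G\rangle$ in $L_v$. By \eqref{eq:act}, $L_v$ has $\ell$-weight $\Psi\prod A_{j,a}^{-v(j,a)}$, where $A_{j,a}^{-1}=(g_{ij}(az))_{i\in I}$.

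\subsection{Localization to critical points}

Fix $v$ and $\rho$. Lifting $\rho$ to linear combinations of paths gives a section of $\cR$, again denoted $\rho$. On the total space $\widetilde X_v$ of $\cR^\vee$, with fibre coordinate $b$, put
\[
\cW=W+\langle b,\rho\rangle.
\]
Embed $X_v$ as the zero section and let $\cN$ be the union of the images of the $Y_\bp$. This set is compact. Cycles of $\Gamma$ act nilpotently at its points, so $\cW$ vanishes on $\cN$.

Let $C$ be the set of critical points of $\cW$ lying in $\cN$. These points satisfy \eqref{eq:jac} and $\rho=0$, so \emph{they are quotients of $M(\rho)$ of dimension $v$}.

Let $\gamma$ be the time-one map of the gradient field of $\operatorname{Re}\cW$, multiplied by a compactly supported cut-off function equal to $1$ near $\cN$. It fixes $C$ pointwise, and $\operatorname{Re}\cW>0$ on $\gamma(\cN\setminus C)$. Hence
\begin{equation}\label{eq:flow}
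\gamma(\cN)\cap\cN\subseteq C.
\end{equation}
For $f\in\Lambda_\alpha$, let $f(\cV)\in H^*(X_v,\C)$ be obtained by substituting the $ae^x$, where $x$ runs over the Chern roots of $\cV_{(i,a)}$.

\begin{prop}\label{prop:loc}
If $f(\cV)$ vanishes on a neighbourhood of $C$ in $X_v$, then $fL_v=0$. In particular, $L_v=0$ if $C$ is empty.
\end{prop}

\begin{proof}
Let $\beta,\beta'\in H^*_c(\widetilde X_v)$ be the push-forwards of $F_\bp\eta_\bp$ and $G_{\bp'}\eta'_{\bp'}$. The zero section has normal bundle $\cR^\vee$. So the term of $\langle\bi,F|\bj,fG\rangle$ indexed by $\bp,\bp'$ is $\pm\int_{\widetilde X_v}f(\cV)\beta\beta'$.

The class $\beta$ lifts to cohomology with support in $\cN$. By isotopy invariance, $\beta'$ lifts to cohomology with support in $\gamma(\cN)$. By \eqref{eq:flow}, their product lifts to $H^*(\widetilde X_v,\widetilde X_v\setminus C)$. By excision, $f(\cV)$ annihilates this group.
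\end{proof}

\subsection{Extremal $\ell$-weights}

\begin{thm}\label{thm:extremal}
Let $\Sigma$ be a finite set of vertices. If $v$ is supported on $\Sigma$ and $L_v\neq0$, then $v\leq m_\Sigma$. Moreover, $L_{m_\Sigma}\neq0$.
\end{thm}

The first assertion follows from Proposition \ref{prop:loc}, with $\rho$ general for $\Sigma$. For the second we need a numerical identity. Put $\theta=w-r$ and
\[
\omega(x,y)=\sum_{p\to p'}\bigl(x(p)y(p')-x(p')y(p)\bigr).
\]
Write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$ over $\widetilde\Pi_\Sigma$. For modules $V,V'$ of dimensions $x,y$, there is the standard complex
\[
\bigoplus_p\Hom(V_p,V'_p)\to\bigoplus_{p\to p'}\Hom(V_p,V'_{p'})\to\bigoplus_{p\to p'}\Hom(V_{p'},V'_p)\to\bigoplus_p\Hom(V_p,V'_p),
\]
whose middle map is given by the Hessian of $W$. Its first two cohomology groups are $\Hom(V,V')$ and $\Ext^1(V,V')$, and it is dual to the complex for $(V',V)$. Thus
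\begin{equation}\label{eq:CY}
\hom(V,V')-\ext(V,V')+\ext(V',V)-\hom(V',V)=-\omega(x,y).
\end{equation}

\begin{lem}\label{lem:key}
Let $\rho$ be general for $\Sigma$, let $p$ have maximal height in $\Sigma$, and put $\Sigma'=\Sigma\setminus\{p\}$. Let $K$ be the kernel of the surjection from $M=M_\Sigma(\rho)$ to $M'=M_{\Sigma'}(\rho)$. Put $k=\underline{\dim}\,K$ and $k_n=\dim\eps^nM_p$. Then
\[
\theta\cdot k+\omega(m_{\Sigma'},k)=\sum_{n\geq0}(k_n^2-k_nk_{n+1}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:normal}(i), $K=\bigoplus_n\eps^nM_p$ is a representation of the linear quiver $p\to p^-\to\cdots$ with surjective arrows. It is therefore an injective representation of that quiver, and it has no self-extensions. Since $K$ is generated by $K_p=M_p$, we get
\begin{equation}\label{eq:homK}
\hom(K,M)=\hom(K,K)=\sum_n(k_n^2-k_nk_{n+1}).
\end{equation}

Let $\Omega$ be the image of $\rho:P_1\to P_0$. For a module $V$ of dimension $y$, put
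\[
\delta(V)=\hom(P_1,V)-\hom(\Omega,V)\geq0.
\]
The sequence $0\to\Omega\to P_0\to M\to0$ gives $\delta(V)=\hom(M,V)-\ext(M,V)-\theta\cdot y$. By \eqref{eq:CY},
\begin{equation}\label{eq:delta}
\delta(V)=\hom(V,M)-\ext(V,M)-\theta\cdot y-\omega(m_\Sigma,y).
\end{equation}

Since $\rho$ has maximal rank, every $\rho'\in\Hom(P_1,P_0)$ sends $\ker\rho$ into $\Omega$. So every map $P_1\to M$ factors through $\Omega$, that is, $\delta(M)=0$. Apply $\Hom(-,M)$ to $0\to K\to M\to M'\to0$. By \eqref{eq:delta},
\[
\delta(K)+\delta(M')=-\dim\operatorname{coker}\bigl(\Ext^1(M,M)\to\Ext^1(K,M)\bigr).
\]
Hence $\delta(K)=0$ and this restriction map is surjective.

We claim that the restriction map is also zero. Every self-extension $\widehat M$ of $M$ is the cokernel of $\rho+s\rho'$ over $\C[s]/(s^2)$ for some $\rho'$. Since $\rho$ also has maximal rank for $\Sigma'$, the largest quotient of $\widehat M$ supported on $\Sigma'$ has dimension $2m_{\Sigma'}$. So the submodule $\widehat K$ generated by $\widehat M_p$ has dimension $2k$. It contains $sK$ and surjects onto $K$. It is thus a self-extension of $K$, and it splits. Therefore the inclusion $K\to M$ lifts to $\widehat M$, which proves the claim.

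We conclude that $\Ext^1(K,M)=0$. The lemma now follows from $\delta(K)=0$, \eqref{eq:homK} and \eqref{eq:delta}, since $\omega(m_\Sigma,k)=\omega(m_{\Sigma'},k)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:extremal}]
Take $\rho$ general for $\Sigma$, and put $M=M_\Sigma(\rho)$ and $m=m_\Sigma$. The only quotient of $M(\rho)$ of dimension $m$ is $M$. So $C\subseteq\{M\}$ in $\widetilde X_m$.

\emph{Step 1: the Hessian of $\cW$ at $M$ is non-degenerate.} Let $T\subseteq T_MX_m$ be the kernel of the Hessian of $W$. It consists of the first-order deformations of $M$ as a quotient of $P_0$, so $T=\Hom(\Omega,M)$. On $T$, the derivative $d\rho$ is, up to sign, the inclusion $\Hom(\Omega,M)\to\Hom(P_1,M)=\cR|_M$. This is bijective, because $\delta(M)=0$.

If $(\xi,b)$ lies in the kernel of the Hessian of $\cW$, then $d\rho(\xi)=0$ and $\operatorname{Hess}W(\xi,-)+b\circ d\rho=0$. Restricting the last equation to $T$ gives $b=0$. Then $\xi\in T$, and so $\xi=0$.

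\emph{Step 2: a cycle of half dimension.} Remove the vertices of $\Sigma$ one at a time, each time choosing one of maximal height. This gives a chain of quotients $M_{\Sigma'}(\rho)$ of $M$. Refine it by filtering each kernel $K$ by the submodules $\eps^nK$. We obtain a chain $M=V^\ell\to\dots\to V^0=0$ in which the kernel of $V^s\to V^{s-1}$ is concentrated at one vertex $p_s$ and has some dimension $e_s$. Put $v_s=\underline{\dim}\,V^s$.

Let $Y$ be the variety of points of $X_m$ with a chain of quotients of dimensions $v_s$, and let $\pi:Y\to\widetilde X_m$ be the natural map. As in \eqref{eq:tower}, $Y$ is a tower of Grassmann bundles. The $s$-th step has relative dimension
\[
e_s\Bigl(w(p_s)+\sum_{p\to p_s}v_{s-1}(p)-v_{s-1}(p_s)-e_s\Bigr).
\]
On the other hand, $\dim\widetilde X_v=(w+r-v)\cdot v+\sum_{p\to p'}v(p)v(p')$. Comparing increments gives
\[
2\dim Y-\dim\widetilde X_m=\sum_se_s\bigl(\theta(p_s)+\omega(v_{s-1},\mathbf 1_{p_s})-e_s\bigr).
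\]
The steps coming from one kernel $K$ contribute $\theta\cdot k+\omega(m_{\Sigma'},k)+\sum_n(k_nk_{n+1}-k_n^2)$. This is zero by Lemma \ref{lem:key}. Hence $2\dim Y=\dim\widetilde X_m$.

The fibre $\pi^{-1}(M)$ is a single reduced point. Indeed, a quotient of $M$ of dimension $m_{\Sigma'}$ vanishes outside $\Sigma'$, so it is $M_{\Sigma'}(\rho)$. The submodule $\eps^nK$ is a sum of entire graded components of $K$, so it too is determined by its dimension. Both arguments apply over the dual numbers.

\emph{Step 3: the self-intersection of $Y$ is $\pm1$.} By \eqref{eq:flow}, the maps $\pi$ and $\gamma\circ\pi$ meet only at $M$. There $\pi$ is an immersion with a single preimage. Let $E$ be its tangent space. Since $\cW\circ\pi=0$, the space $E$ is isotropic for the Hessian.

The differential of $\gamma$ at $M$ is $e^B$, where $B$ is the real symmetric operator representing the Hessian of $\operatorname{Re}\cW$. It is invertible by Step 1. For $0\neq\xi\in E$, the function $\tau\mapsto\langle Be^{\tau B}\xi,e^{\tau B}\xi\rangle$ vanishes at $0$ and is strictly increasing. Hence $e^BE\cap E=0$. By Step 2 the intersection is transversal, so $\pi_*[Y]\cdot\pi_*[Y]=\pm1$.

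\emph{Step 4: a non-zero matrix coefficient.} Let $\bp$ be the sequence in which $p_1$ is repeated $e_1$ times, then $p_2$ is repeated $e_2$ times, and so on. Let $\bi$ be the word below it. Then $Y_\bp\to Y$ is a flag bundle, so some polynomial $\Delta(x)$ has fibre integral $1$.

Choose Laurent polynomials $F,G$ such that $F_\bp\eta_\bp$ and $G_\bp\eta'_\bp$ agree with $\Delta$ to high order, and such that $F$ and $G$ vanish to high order at the finitely many other relevant sequences over $\bi$. Then \eqref{eq:inter} has a single non-zero term. It has $v=m$ and equals $\pm\pi_*[Y]\cdot\pi_*[Y]$. Hence $L_m\neq0$.
\end{proof}

\subsection{Finite-dimensional representations}

By \eqref{eq:Psi}, $\Psi$ is dominant if and only if there is an injection from the multiset $w$ to the multiset $r$ sending each $(i,a)$ to some $(i,q_i^{-2k}a)$ with $k\geq1$. We call such an injection a \emph{matching}.

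\begin{thm}\label{thm:fd}
The module $L(\Psi)$ is finite-dimensional if and only if $\Psi$ is dominant and $\Pi$-finite. Its lowest $\ell$-weight is then $\Psi\prod A_{i,a}^{-m_\Sigma(i,a)}$, for any large enough $\Sigma$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:extremal}, $L(\Psi)$ is finite-dimensional if and only if the vectors $m_\Sigma$ form a finite set. The last assertion also follows from that theorem.

Suppose that this set is finite. Then $\Psi$ is $\Pi$-finite by Lemma \ref{lem:normal}(iii). Let $\Sigma$ be a long segment of a column, containing all the zeros and poles in that column. Then $M_\Sigma(\rho)$ is a truncation of the cokernel of a graded matrix over $\C[\eps]$, with rows indexed by these poles and columns by these zeros. A non-zero term in a minor using all the rows gives a matching. If there is no matching, the cokernel has positive rank for every $\rho$. Then $m_\Sigma$ is non-zero at the bottom of every such segment, a contradiction. So $\Psi$ is dominant.

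Conversely, let $\Psi$ be dominant and $\Pi$-finite. By \eqref{eq:col}, the $m_\Sigma$ are uniformly bounded, and they are supported on a fixed finite union of downward half-columns. It remains to bound the heights from below.

Choose $\rho$ so that the relation matched with a generator $y$ is $\eps^ky$, and the other relations are zero. Let $R$ be a large common multiple of the $d_i$. By \eqref{eq:jac}, the operator acting as $\eps^{R/d_i}$ at the vertices of colour $i$ commutes with all arrows. It kills the generators of $M(\rho)$, so it kills $M(\rho)$. By the normal form, the heights in the support of $M(\rho)$ are bounded below. Since $m_\Sigma\leq\underline{\dim}\,M_\Sigma(\rho)$, the same bound holds for every $m_\Sigma$.
\end{proof}

\subsection{Truncations and inflations}

Let $n:I\times\C^\times\to\N$ have finite support, and put $D_i(z)=\prod_a(1-az)^{n(i,a)}$. Let $\cA_i^\pm(z)$ act on $L_\alpha$ through the expansion in $z^{\pm1}$ of
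\[
D_i(z)\prod_{k:\,j_k=i}\frac{1-q_i^{-2}u_kz}{1-u_kz},
\]
whose coefficients lie in $\Lambda_\alpha$. By \eqref{eq:act}, up to a power of $q$ depending on $i$ and $\alpha$,
\begin{equation}\label{eq:GKLO}
\phi_i^\pm(z)=Z_i(z)\,\frac{\prod_{h:j\to i}\prod_{0\leq l<c_h}\cA_j^\pm(t_hq_j^{-2l}z)}{\cA_i^\pm(z)\,\cA_i^\pm(q_i^2z)}
\end{equation}
on $L_\alpha$. Here $Z_i$ is the scalar rational function determined by the case $\alpha=0$.

\begin{defn}\label{def:trunc}
The module $L(\Psi)$ is \emph{$n$-truncated} if $\cA_i^+(z)=\cA_i^-(z)$ on it for all $i$. It is \emph{truncated} if this holds for some $n$.
\end{defn}

In that case $\cA_i^\pm(z)$ is a polynomial of degree $\deg D_i$ with invertible extreme coefficients. When the $Z_i$ are polynomials, these are, up to normalization, the defining relations of the truncations of \cite{FT,H2}.

Following \cite{P}, suppose that $I$ is a full subdiagram of a diagram $I'$. An \emph{inflation} of $L(\Psi)$ to $I'$ is an extension of the action to a shifted algebra of $I'$ in which $x^\pm_{k,s}=0$ for all $k\notin I$.

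\begin{lem}\label{lem:prop}
Let $h:i\to j$ be an edge. If $n_\Psi$ has finite support in colour $j$, then it has finite support in colour $i$.
\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{lem:normal}(ii), there is a vertex $p=(i,a)$ of arbitrarily large height with $n_\Psi(p)>0$. Put $p'=(j,t_ha)$. We may assume that $w(p')=r(p')=0$ and, by \eqref{eq:col}, that every $m_\Sigma$ vanishes at $p'$ and at $p'^-$.

Take $\rho$ general for $\Sigma=\Sigma(p)\cup\{p'\}$, and put $M=M_{\Sigma(p)}(\rho)$. Adjoin to $M$ a copy of $\C$ at $p'$, with $h:M_p\to\C$ non-zero and all other new arrows zero. The relations \eqref{eq:jac} ending at $p'$ start at $p'^-$ or at vertices higher than $p'$, and $M$ vanishes there. So we obtain a quotient of $M_\Sigma(\rho)$ that is non-zero at $p'$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:trunc}
\begin{itemize}
\item[(i)] $L(\Psi)$ is $n$-truncated if and only if $n\geq n_\Psi$.
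\item[(ii)] For a quiver, if $\Psi$ is $\Pi$-finite and $n=n_\Psi$, then the $Z_i$ are polynomials.
\item[(iii)] Let $I'\supsetneq I$ be connected. Then $L(\Psi)$ admits an inflation to $I'$ if and only if $\Psi$ is $\Pi$-finite.
\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that $L(\Psi)$ is $n$-truncated. Let $p=(i,a)$ and $v=m_{\Sigma(p)}$, so that $L_v\neq0$ by Theorem \ref{thm:extremal}. The eigenvalue of $\cA_i^\pm(z)$ on $L_v$ is a polynomial. The exponent of $1-az$ in it is $n(p)+v(p^+)-v(p)=n(p)-n_\Psi(p)$. Hence $n\geq n_\Psi$.

Conversely, let $n\geq n_\Psi$. Fix $v$, and take $\rho$ general for its support. By \eqref{eq:general}, for each $p$ there are $n(p)$ sections of $\cV_p$, given by combinations of paths applied to generators, which together with $\eps$ define a map
\[
\mathcal O^{\oplus n(p)}\oplus\cV_{p^+}\longrightarrow\cV_p
\]
that is surjective at every point of $C$. On a neighbourhood of $C$, all these maps are surjective, with kernel bundles $\mathcal K_p$. In the cohomology of this neighbourhood,
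\[
D_i(z)\prod_{j_k=i}(1-q_i^{-2}u_kz)=\prod_{j_k=i}(1-u_kz)\prod_a\prod_y(1-ae^yz),
\]
where $y$ runs over the Chern roots of $\mathcal K_{(i,a)}$. So the classes of $\cA_i^+(z)$ and $\cA_i^-(z)$ agree there. By Proposition \ref{prop:loc}, the two series agree on $L_v$.

(ii) Let $\bar M$ be the generic graded $\Pi$-module, which has dimension $n_\Psi$. For $p=(i,a)$, its presentation gives an exact sequence
\[
\C^{r(p)}\oplus\bar M_{p^-}\to\C^{w(p)}\oplus\bigoplus_{h:j\to i}\bar M_{(j,a/t_h)}\to\bar M_p\to0.
\]
Hence $r(p)-w(p)+n(p)+n(p^-)-\sum_hn(j,a/t_h)\geq0$. By \eqref{eq:GKLO}, this is the exponent of $1-az$ in $Z_i$.

(iii) Suppose that $\Psi$ is $\Pi$-finite, and take $n=n_\Psi$. For $k\in I'\setminus I$, let $x^\pm_{k,s}$ act by zero, and on $L_\alpha$ put
\[
\phi_k^\pm(z)=\prod_{\substack{h:j\to k\\ j\in I}}q^{d_h\alpha_j}\prod_{0\leq l<c_h}\cA_j^\pm(t_hq_j^{-2l}z).
\]
This is multiplication by $\prod_sg_{kj_s}(u_sz)$ times a fixed polynomial. So the first line of \eqref{eq:rel} holds by \eqref{eq:act}. The second line holds because $\phi_k^+=\phi_k^-$, by (i). We have defined an inflation.

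Conversely, take an inflation and an edge $h:j\to k$ with $j\in I$ and $k\notin I$. By \eqref{eq:rel}, $\phi_k^+(z)=\phi_k^-(z)$ is a polynomial. Let $\Psi_k(z)$ be its eigenvalue on $v_0$. For $p=(j,a)$ and $v=m_{\Sigma(p)}$, its eigenvalue on $L_v\neq0$ is
\[
\Psi_k(z)\prod_{(i,b)}g_{ki}(bz)^{v(i,b)}.
\]
The factor $1-t_haz$ occurs at least $v(p)=n_\Psi(p)$ times in the denominators of the product. It occurs in the numerator of $g_{ki}(bz)$ only if there is an arrow $(k,t_ha)\to(i,b)$. But then $(i,b)$ is higher than $p$, and $v(i,b)=0$. Hence $(1-t_haz)^{n_\Psi(p)}$ divides $\Psi_k$, and $n_\Psi$ has finite support in colour $j$.

Every connected component of $I$ contains such a vertex $j$. Lemma \ref{lem:prop} now shows that $\Psi$ is $\Pi$-finite.
\end{proof}

\begin{cor}\label{cor:Dynkin}
Every finite-dimensional simple module is truncated and admits inflations. For a diagram as in Example \ref{ex:families}, the same is true of all the $L(\Psi)$ if and only if the diagram is of finite type.
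\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{thm:fd} and \ref{thm:trunc}. Let $R$ be a common multiple of the $d_i$. Adding the relations $\eps^{R/d_i}=0$ to \eqref{eq:jac} gives the graded form of the generalized preprojective algebra of \cite{GLS}, which for a quiver and $R=1$ is $\Pi$. It is finite-dimensional exactly in finite type.

In finite type, $\sum_p\dim P_p/\eps P_{p^+}$ is therefore finite for every $\Psi$. In infinite type, this sum is infinite for some $P$ with a single generator. The corresponding $\Psi$, with one pole and no zero, is not $\Pi$-finite.
\end{proof}

\section{Concluding remarks}\label{sec:4}

\subsection{Quantum toroidal algebras}\label{sec:tor}

Take the cyclic graph on $\Z/n\Z$, with $n\geq1$ and all $d_i=1$. Give the forward edges the parameter $t$ and the backward edges the parameter $t'=q^2/t$. This is shifted quantum toroidal $\mathfrak{gl}_n$. Put
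\[
T_1(i,a)=(i+1,ta),\qquad T_2(i,a)=(i-1,t'a),\qquad T_3(i,a)=(i,q^{-2}a).
\]
A \emph{$T_k$-matching} is an injection from the multiset $w$ to the multiset $r$ sending each $p$ to some $T_k^s(p)$ with $s\geq1$.

\begin{cor}
Suppose that $t$ and $t'$ are multiplicatively independent. Then $L(\Psi)$ is finite-dimensional if and only if $T_k$-matchings exist for $k=1,2,3$. It is truncated if and only if they exist for $k=1,2$.
\end{cor}

\begin{proof}
The generic $\Pi$-module $\bar M$ is a graded $\C[x,y]$-module, on which $x$ and $y$ shift degrees by $T_1$ and $T_2$. These shifts generate a free action of $\Z^2$, so the support of $\bar M$ in $\C^2$ is stable under $(\C^\times)^2$. Thus $\bar M$ is finite-dimensional if and only if $\bar M/y\bar M$ and $\bar M/x\bar M$ are. Each of these is the cokernel of a generic graded matrix in one variable. It is finite-dimensional if and only if a minor using all the rows is non-zero, that is, if and only if the corresponding matching exists.
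\end{proof}

Now let the diagram be the McKay graph of a finite subgroup $G\subset SL_2(\C)$, with all $t_h=q$. Let $E_i$ be the irreducible representations of $G$.

\begin{cor}
The module $L(\Psi)$ is finite-dimensional if and only if $\Psi$ is dominant and, for every $a\in\C^\times$, there is a $G$-equivariant surjection of vector bundles on $\mathbb P^1$
\[
\bigoplus_{i\in I,\,s\in\Z}\bigl(E_i\otimes\mathcal O(-s)\bigr)^{\oplus r(i,aq^s)}\longrightarrow\bigoplus_{i\in I,\,s\in\Z}\bigl(E_i\otimes\mathcal O(-s)\bigr)^{\oplus w(i,aq^s)}.
\]
\end{cor}

\begin{proof}
The algebra $\Pi$ is graded Morita equivalent to $\C[x,y]\rtimes G$ \cite{CBH}. A finitely generated graded module over the latter is finite-dimensional exactly when the associated sheaf on $\mathbb P^1$ is zero.
\end{proof}

\begin{example}
Let $0$ be the extending vertex and let $k,l\geq1$. Take $\Psi_i=1$ for $i\neq0$ and
\[
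\Psi_0(z)=\frac{(1-q^{-2}z)(1-q^kz)(1-q^lz)}{1-z}.
\]
Then $L(\Psi)$ is finite-dimensional if and only if $G$ has coprime homogeneous invariants of degrees $k$ and $l$. In type $E_8^{(1)}$, the invariants are generated in degrees $12$, $20$ and $30$. So $L(\Psi)$ is finite-dimensional for $(k,l)=(12,20)$ and infinite-dimensional for $(k,l)=(12,24)$.
\end{example}

\subsection{What remains open}

Hypothesis \eqref{eq:ht} excludes roots of unity. Cartan matrices with $C_{ij},C_{ji}\leq-2$ are covered only through the structure functions of multiple edges, as is customary for toroidal $\mathfrak{sl}_2$. When the $d_i$ are not all equal, we have not shown that the $Z_i$ can be chosen polynomial. Finally, truncations are defined here by relations. Their identification with quantized Coulomb branches, conjectured in \cite{FT}, is neither used nor proved.

\end{document}
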